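# Cubic Forms and the Complexity of Null Cones and Moment Polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A representation of a reductive group gives two decision problems: whether a vector lies in the null cone, and whether a rational point lies in a moment polytope. The classical reduction of the second problem to the first has exponential size. We show that the two problems are equivalent in deterministic polynomial time, uniformly over all connected reductive groups. Both reduce to membership in the moment polytope of a cubic form, or of a tensor of order three. For an irreducible representation of a semisimple group more is true: its null cone is the preimage, under an affine-linear map, of the null cone of cubic forms in polynomially many variables.

**Table of contents**

- §0. Introduction
- §1. Semistability and cubic systems
- §2. The Lie algebra as a tensor
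- §3. From moment polytopes to null cones
- §4. From null cones to moment polytopes of cubic forms

## §0. Introduction

**0.1** *Motivation.* Let a connected complex reductive group $G$ act linearly on $V$. The *null cone* is the set of $v$ with $0\in\overline{Gv}$, and the other vectors are called *semistable*. An irreducible closed $G$-stable cone $Z\subset V$ has a *moment polytope* $\Delta(Z)$.

Membership in these sets includes linear programming, noncommutative identity testing, Horn's problem and the one-body quantum marginal problem. No polynomial-time algorithm is known in general, or even for tensors of order three [BGOWW, §8], [BFGOWW2]. This raises two questions.

(i) Is moment polytope membership harder than null cone membership?

(ii) Are arbitrary representations harder than tensors of order three?

The shifting trick converts a moment polytope question into a null cone question. However, it replaces $v$ by $v^{\otimes k}$, where $k$ is a common denominator of the given point, and $k$ can be exponential in the input length. As for (ii), the authors of [BFGOWW1, §1.2] state their belief that the moment polytopes of tensors are representative of the complexity of general moment polytopes. We prove that both questions have a negative answer, the second in this moment polytope form.

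**0.2** *Main results.*

0.2.1 Every connected reductive group is a finite quotient of a product $S\times T$, with $S$ simply connected semisimple and $T$ a torus. We may assume that $\mathfrak s=\operatorname{Lie}S$ acts faithfully. A representation is given by rational matrices for Chevalley generators $e_i,f_i$ of $\mathfrak s$, together with the weights of a commuting diagonal action of $T$. All numbers are written in binary. The group and the representation are part of the input.

**0.2.2 Definition.** *The problem* NC *asks whether a given rational vector $v\in V$ is semistable.*

*In the problem* MP *we are given a rational dominant weight $p$ and a division-free arithmetic circuit over $\mathbf Q$ that computes a polynomial map $\Phi:\mathbf C^s\to V$. It asks whether $p\in\Delta(Z)$, where $Z$ is the closure of $\mathbf C^*\cdot G\cdot\Phi(\mathbf C^s)$.*

A constant map $\Phi=v$ gives the polytope of an orbit closure, written $\Delta(v)$. The identity map gives the polytope of the whole representation.

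**0.2.3 Theorem.** *Let $V$ be an irreducible representation of dimension $n\ge2$ of a connected semisimple group. There is an affine-linear map $v\mapsto f_v$ from $V$ to $\operatorname{Sym}^3U$, where $\dim U\le n^{O(1)}$, such that the following are equivalent:*

*(i) $v$ is semistable;*

*(ii) the cubic form $f_v$ is semistable for $SL(U)$;*

*(iii) the tensor $f_v\in U^{\otimes3}$ is semistable for $SL(U)^3$.*

*The exponent is an absolute constant, and the map is computable in polynomial time.*

**0.2.4 Theorem.** MP *and* NC *are equivalent under deterministic polynomial-time many-one reductions.*

**0.2.5 Theorem.** NC *can be solved in deterministic polynomial time with an oracle for exact membership in $\Delta(f)$, where $f$ is a rational cubic form and the group is $GL_N$. The same holds with an oracle for rational tensors $f\in(\mathbf C^N)^{\otimes3}$ and the group $GL_N^3$.*

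Theorems 0.2.4 and 0.2.5 together give the following.

**0.2.6 Corollary.** *If exact membership in the moment polytopes of tensors of order three is in* P *(respectively* BPP*), then so are* NC *and* MP *for all representations of all connected reductive groups. The converse holds as well.*

For example, asymptotic positivity of Kronecker coefficients, with the partitions written in binary, reduces deterministically to the semistability of one explicit vector. By Theorem 0.2.3, semistability of densely encoded hypersurfaces of any degree reduces to that of cubics.

These results are reductions, and they give no polynomial-time algorithm. We also do not know whether NC for reducible representations reduces to the *null cone* problem for cubic forms.

**0.3** *Earlier work.* Polynomial-time algorithms for approximate versions of these problems appear in [BGOWW], [BFGOWW1], [BFGOWW2] and recently [DSW]. Barriers to obtaining exact algorithms by such methods are given in [FR]. Membership in the moment polytope of a whole representation is in $\mathrm{NP}\cap\mathrm{coNP}$ [BCMW].

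The closest results to Theorem 0.2.4 are the reductions to uniform scaling in [Fr] and [BFGOWW1, §4]. They use a random flag, and their size is polynomial in the denominator of $p$ rather than in its bit length.

Completeness theories exist for two neighboring problems: tensor isomorphism [GQ], and orbit closure intersection for general linear, orthogonal and symplectic groups [LW]. Those reductions compare pairs of points and do not produce null cone instances. Our use of the first fundamental theorem in 3.3 is in the spirit of [LW].

## §1. Semistability and cubic systems

Vector spaces carry Hermitian metrics invariant under a maximal compact subgroup. These metrics are used only in proofs, and the reductions never compute them.

**1.1** *Standard criteria.*

1.1.1 Let $\theta$ be a rational character of $G$. A vector $w$ is *$\theta$-semistable* if $P(w)\ne0$ for some polynomial $P$ with $P(gx)=(k\theta)(g)P(x)$, where $k>0$. This property passes to subgroups. Define the moment map by $\operatorname{tr}(\mu(w)X)=\langle Xw,w\rangle$. By [KN] and [Ki, §6],

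$$w\text{ is }\theta\text{-semistable}\iff \mu(w')=\theta\ \text{ for some } w'\in\overline{Gw}.\tag{1}$$

For $G=\prod GL(A_\alpha)$ we identify the character $\prod\det_\alpha^{\theta_\alpha}$ with the operator that equals $\theta_\alpha$ on $A_\alpha$.

1.1.2 Let $v_j\in V_j$ be nonzero vectors in $S$-modules, and let $d_j\ge0$ be rational. The tuple $(v_j)$ is *$d$-semistable* if, for some $k>0$, an $S$-invariant of multidegree $kd$ does not vanish on it. Write $m(x,\lambda)$ for the least weight of a one-parameter subgroup $\lambda$ that occurs in $x$. Applying the usual criteria [MFK] to $\bigotimes v_j^{\otimes kd_j}$ shows that $d$-semistability is equivalent to each of the conditions

$$\inf_{h\in S}\ \sum_j d_j\log|hv_j|>-\infty,\tag{2}$$

$$\sum_j d_j\,m(v_j,\lambda)\le0\quad\text{for all }\lambda.\tag{3}$$

1.1.3 Let $B^-$ be the negative Borel subgroup. By Mumford's theorem ([Ne, Appendix], [Br]), a rational $p$ lies in $\Delta(Z)$ if and only if there are $k>0$ and a form $F$ of degree $k$, not identically zero on $Z$, such that

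$$F(bz)=(kp)(b)F(z)\qquad(b\in B^-).\tag{4}$$

For a cubic form or a tensor $f$, the polytope $\Delta(f)$ is also the set of ordered spectra of $\mu(f')$ for $0\ne f'\in\overline{Gf}$, each spectrum being normalized to have sum one.

**1.2** *Cubic systems.*

**1.2.1 Definition.** *A cubic system consists of vector spaces $A_\alpha$ and a finite nonempty family $t=(t_e)$ of tensors $t_e\in A_\alpha\otimes A_\beta\otimes A_\gamma$. The indices $\alpha,\beta,\gamma$ depend on $e$ and may coincide. The group acting on it is $\prod GL(A_\alpha)$.*

A semi-invariant is a sum of multihomogeneous semi-invariants of the same weight. Hence multiplying the $t_e$ by nonzero scalars does not affect $\theta$-semistability.

1.2.2 Let $U$ be an orthogonal sum of subspaces, called blocks. Normalize the metric on $\operatorname{Sym}^3U$ so that a product of three orthonormal vectors has length one.

Suppose that $f=\sum f_i$, where each $f_i$ lies in a product of three blocks. Suppose also that any two of these triples, regarded as multisets, share at most one block. Then

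$$\mu(f)=\sum_i\mu(f_i),\quad\text{and this operator is block diagonal.}\tag{5}$$

Indeed, let $X$ map one block to another block and vanish on the rest. Then $Xf_i$ lies in a triple that differs from the triple of $f_i$ in exactly one place, so it is orthogonal to every $f_j$. If $X$ is block diagonal, then $Xf_i$ is orthogonal to $f_j$ for $j\ne i$. This is a block version of the free supports of [Fz]; see also [DM] and [FR].

1.2.3 Fix a cubic system $t$ and positive integers $m_\alpha$. Consider the quadruples $(e,i,j,k)$, where $t_e\in A_\alpha\otimes A_\beta\otimes A_\gamma$ and $1\le i\le m_\alpha$, $1\le j\le m_\beta$, $1\le k\le m_\gamma$. Number them $q=1,\dots,Q$, and put $c=10Q+1$.

Let $U$ be the sum of blocks $A_{\alpha,i,x}\cong A_\alpha$, where $1\le i\le m_\alpha$ and $x\in\mathbf Z/c$. For each $q$ and each $x$, place a copy of $t_e$ in

$$A_{\alpha,i,x}\cdot A_{\beta,j,x+Q+q}\cdot A_{\gamma,k,x+3Q+2q}\subset\operatorname{Sym}^3U.$$

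Let $f(t)$ be the sum of these copies.

The differences of the three residues are $Q+q$, $2Q+q$ and $3Q+2q$. As $q$ varies, these numbers and their negatives are all distinct modulo $c$. So any two of the three residues determine $q$ and $x$, and 1.2.2 applies.

**1.2.4 Lemma.** *Let $\theta_\alpha>0$ be rational, and let $\eta$ equal $\theta_\alpha/m_\alpha$ on each block $A_{\alpha,i,x}$. Let $L\subset GL(U)$ be the block diagonal group.*

*(i) If $t$ is $\theta$-semistable, then some $f'\in\overline{Lf(t)}$ has $GL(U)$-moment map $\mu(f')=\eta$.*

*(ii) If $f(t)$ is $\eta$-semistable for $L$, then $t$ is $\theta$-semistable.*

*Proof.* The linear map $t\mapsto f(t)$ is equivariant for the diagonal embedding $\prod GL(A_\alpha)\to L$. The character $\eta$ restricts to $c\theta$. This proves (ii).

For (i), put $\kappa_e=(m_\alpha m_\beta m_\gamma)^{1/2}$. By (1), the orbit closure of $t$ contains a system $t'$ with $\mu\big((\kappa_et'_e)_e\big)=\theta$. Consider a position of $t_e$ occupied by $A_\alpha$. A given block $A_{\alpha,i,x}$ occupies that position in exactly $\kappa_e^2/m_\alpha$ copies of $t_e$. Hence (5) gives $\mu(f(t'))=\eta$. ∎

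Replacing weights by multiplicities in this way is familiar for quivers and operators [DW], [Fr].

## §2. The Lie algebra as a tensor

We replace a semisimple group by a product of general linear groups, and record the action of its Lie algebra in additional tensors of high degree. That a sufficiently high degree works is in line with Luna's slice theorem [Lu]. We need a polynomial bound on this degree.

**2.1** *A growth estimate.*

2.1.1 Let $V_1,\dots,V_J$ be irreducible $S$-modules, with representations $\rho_j$, whose sum is faithful for $\mathfrak s$. Let $\mathfrak s_i$ be the simple ideals, with the Hermitian metrics given by the Killing form. Let $n\ge2$ bound $J$, $\dim\mathfrak s$ and every $\dim V_j$. In this section $a\lesssim b$ means $a\le n^Cb$ for an absolute constant $C$. Operators carry the Hilbert–Schmidt norm.

The *structure tensors* are the identities $I_j\in V_j\otimes V_j^*$ and those restrictions

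$$\rho_{ij}=\rho_j|_{\mathfrak s_i}\in\mathfrak s_i^*\otimes V_j\otimes V_j^*$$

which are nonzero. Regard $V_j$ and $V_j^*$ as independent spaces, and put

$$\Gamma=\prod_j SL(V_j)\times\prod_j SL(V_j^*)\times\prod_i SL(\mathfrak s_i^*).$$

The group $S$ maps to $\Gamma$ and fixes every structure tensor $w$. Each factor of $w$ is an irreducible $S$-module. By Schur's lemma $\mu(w)$ is scalar on each factor, so

$$\langle Xw,w\rangle=0\qquad(X\in\operatorname{Lie}\Gamma).\tag{6}$$

Let $\mathfrak m$ be the space of Hermitian elements of $\operatorname{Lie}\Gamma$ orthogonal to the image of $\mathfrak s$. That image is closed under adjoints. Mostow's decomposition theorem [Mo] therefore says that every element of $\Gamma$ can be written as

$$k\,e^X h,\qquad k\text{ unitary},\quad X\in\mathfrak m,\quad h\in S.\tag{7}$$

**2.1.2 Lemma.** *For $X\in\mathfrak m$ put $\delta=\max_w|Xw|/|w|$, where $w$ ranges over the structure tensors. Then $|X|\lesssim\delta$.*

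*Proof.* We begin with a comparison of norms. Let $\rho$ be a nontrivial representation of $\mathfrak s_i$ of dimension $r\le n^2$. Then $|\rho(u)|^2=\kappa|u|^2$, where

$$\kappa=\operatorname{tr}\rho(h)^2\big/\operatorname{tr}(\operatorname{ad}h)^2$$

for any coroot $h$. By the representation theory of $\mathfrak{sl}_2$, both traces are positive integers at most $n^6$. Hence $\kappa^{\pm1}\lesssim1$. If $\rho$ is irreducible, its Casimir eigenvalue is $\kappa\dim\mathfrak s_i/r\gtrsim1$.

Describe $X$ by traceless Hermitian operators $x_j,y_j$ on $V_j$ and $a_i$ on $\mathfrak s_i$, with signs chosen so that

$$XI_j=x_j-y_j,\qquad (X\rho_{ij})(u)=x_j\rho_j(u)-\rho_j(u)y_j-\rho_j(a_iu).$$

An element $z\in\mathfrak s$ has image $x_j=y_j=\rho_j(z)$, $a_i=\operatorname{ad}z|_{\mathfrak s_i}$. We have $|x_j-y_j|\lesssim\delta$. Whenever $\rho_{ij}\ne0$ it follows that

$$\big|[x_j,\rho_j(u)]-\rho_j(a_iu)\big|\lesssim\delta|u|\qquad(u\in\mathfrak s_i).$$

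Write $x_j=\sum_i\rho_j(z_{ij})+x'_j$. Here the sum is over those $i$ with $\rho_{ij}\ne0$, we have $z_{ij}\in\mathfrak s_i$, and $x'_j\perp\rho_j(\mathfrak s)$. Both $\rho_j(\mathfrak s)$ and its orthogonal complement in $\operatorname{End}V_j$ are $S$-stable. So the last estimate splits into

$$\big|[x'_j,\rho_j(u)]\big|\lesssim\delta|u|,\qquad|\operatorname{ad}z_{ij}-a_i|\lesssim\delta.$$

Since $x'_j$ is traceless and $V_j$ is irreducible, $x'_j$ has no $S$-invariant component. Square the first inequality and sum over orthonormal bases of the $\mathfrak s_i$. The Casimir bound then gives $|x'_j|\lesssim\delta$.

For each $i$ choose $j(i)$ with $\rho_{i,j(i)}\ne0$. The second inequality gives $|z_{ij}-z_{i,j(i)}|\lesssim\delta$. Thus $X$ is within distance $\lesssim\delta$ of the image of $\sum_iz_{i,j(i)}$. As $X$ is orthogonal to the image of $\mathfrak s$, the lemma follows. ∎

**2.1.3 Proposition.** *There is an absolute constant $C$ with the following property. Let $(v_j)$ be a $d$-semistable tuple, and let $N\ge n^C\sum d_j$ be a positive integer. Then the structure tensors, each with degree $N$, and the $v_j$, with degrees $d_j$, form a semistable tuple for $\Gamma$.*

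*Proof.* Normalize the structure tensors to have length one, and let $X\in\mathfrak m$ have length one. The function $\psi_w(\tau)=\log|e^{\tau X}w|$ is convex. By (6) we have $\psi_w(0)=\psi_w'(0)=0$, so $\psi_w\ge0$.

The eigenvalues of $X$ on each of the tensor spaces lie in $[-2,2]$. Since $e^y\ge1+y+y^2/3$ for $|y|\le1$, equation (6) gives

$$|e^{X/4}w|^2\ge1+|Xw|^2/12.$$

By Lemma 2.1.2 and convexity, there is an absolute $C$ such that $\sum_w\psi_w(\tau)\ge n^{-C}\tau$ for $\tau\ge1/4$.

We also have $\log|e^{\tau X}u|\ge\log|u|-\tau$ for $u\in V_j$ and $\tau\ge0$. So for $g=ke^{\tau X}h$ as in (7),

$$N\sum_w\log|gw|+\sum_jd_j\log|gv_j|\ \ge\ \sum_jd_j\log|hv_j|-\tfrac14\sum_jd_j.$$

The right side is bounded below by (2). Criterion (2) for $\Gamma$ completes the proof. ∎

**2.2** *Reduction to a cubic system.*

2.2.1 Given nonzero vectors $v_j$ and degrees $d$, put $N=\lfloor n^C\sum d_j\rfloor+1$. Form a cubic system $t(v)$ whose spaces are the $\mathfrak s_i^*$, the $V_j$, the $V_j^*$ and one line $\mathbf C$. Its tensors are

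$$\rho_{ij},\qquad I_j\otimes1,\qquad v_j\otimes1\otimes1,$$

to which we assign the degrees $N$, $N$ and $d_j$. For each space $A$ put

$$\theta_A=\frac1{\dim A}\sum_e\deg(t_e)\cdot\#\{\text{positions of }t_e\text{ occupied by }A\}.$$

Every $\theta_A$ is positive. The system is written in arbitrary rational bases, so it is computable in polynomial time.

**2.2.2 Proposition.** *The tuple $(v_j)$ is $d$-semistable if and only if $t(v)$ is $\theta$-semistable.*

*Proof.* Suppose that $(v_j)$ is $d$-semistable. Proposition 2.1.3 gives a $\Gamma$-invariant of multidegree $k(N,d)$ that does not vanish at $t(v)$. It is a semi-invariant of weight $k\theta$.

Conversely, let $P$ be a semi-invariant of weight $k\theta$ with $P(t(v))\ne0$. Hold the structure tensors fixed and regard $P$ as a polynomial in the $v_j$. It is $S$-invariant, because $S$ fixes the structure tensors and has no nontrivial characters.

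Now let a scalar $c$ act on $V_j$ and let $c^{-1}$ act on $V_j^*$. This also fixes the structure tensors. Hence the polynomial is homogeneous in $v_j$ of degree $k\dim V_j\,(\theta_{V_j}-\theta_{V_j^*})=kd_j$. ∎

2.2.3 *Proof of Theorem 0.2.3.* Apply 2.2.1 with $J=1$ and $d=1$. The module $V$ is a tensor product of faithful modules for the $\mathfrak s_i$. Therefore $\dim\mathfrak s\le\prod\dim\mathfrak s_i\le n^2$, where now $n=\dim V$.

Multiply $\theta$ by $n\prod\dim\mathfrak s_i$. Its entries become positive integers of size $n^{O(1)}$. Apply 1.2.3 with $m_A=\theta_A$, and put $f_v=f(t(v))$. This form depends affine-linearly on $v$. Moreover $\dim U\le n^{O(1)}$, and $\eta$ is the identity operator.

Suppose that $v$ is semistable. By Proposition 2.2.2 and Lemma 1.2.4(i), the $GL(U)$-orbit closure of $f_v$ contains a form $f'$ with $\mu(f')=1$. As a symmetric tensor, $f'$ has nonzero scalar moment map on each of its three factors. So it is semistable for $SL(U)^3$. The null cone is closed and stable under $GL(U)^3$, so (iii) holds.

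Restriction to the diagonal gives (iii) $\Rightarrow$ (ii).

Finally, a homogeneous $SL(U)$-invariant of positive degree is a semi-invariant for a positive power of $\det$. So (ii) implies that $f_v$ is $\eta$-semistable for $L$. Lemma 1.2.4(ii) and the second half of the proof of Proposition 2.2.2, which does not use $v\neq0$, give (i). ∎

## §3. From moment polytopes to null cones

A vector $v$ is semistable if and only if $0\in\Delta(v)$. So NC reduces to MP. We obtain the opposite reduction in three steps.

**3.1** *Shifting without tensor powers.*

**3.1.1 Proposition.** *From an instance of* MP *one can compute in polynomial time a representation $(G',V')$ and a circuit for a polynomial map $\Phi'$ into $V'$, such that $p\in\Delta(Z)$ if and only if the image of $\Phi'$ contains a semistable vector.*

*Proof.* Let $U^+$ be the subgroup generated by the elements $\exp(\tau e_i)$. Multiply these one-parameter subgroups in order, and repeat the whole product $\dim S$ times with independent parameters. The resulting map has dense image in $U^+$. Indeed, the dimension of the closure of the image grows in each round until that closure is stable under all the generators.

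Applying this product to $\Phi$ gives a polynomial map $\Psi$, with a circuit of polynomial size, whose image is dense in $U^+\cdot\operatorname{im}\Phi$. The set $B^-U^+$ is dense in $G$. So a form satisfying (4) is nonzero on $Z$ exactly when it is nonzero on $\operatorname{im}\Psi$.

Write $p=\sum p_i\varpi_i+p_T$, where the $\varpi_i$ are the fundamental weights. Let $\mathfrak n_i$ be the sum of the root spaces of the negative roots that involve the $i$-th simple root, and put $r_i=\dim\mathfrak n_i$. This subspace is $B^-$-stable, and its top exterior power has weight $-c_i\varpi_i$ for a positive integer $c_i$. Regard a rational basis of $\mathfrak n_i$ as an element $\nu_i\in\mathfrak s\otimes\mathbf C^{r_i}$.

Let $G'=G\times\mathbf C^*\times\prod GL_{r_i}$ act on $V\oplus\bigoplus_i\mathfrak s\otimes\mathbf C^{r_i}$, with $\mathbf C^*$ scaling $V$. Put $\theta=(p_T,\,1,\,(p_i/c_i)_i)$. We claim that $(z,\nu)$ is $\theta$-semistable if and only if some form of degree $k>0$ satisfying (4) is nonzero at $z$.

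Let $P$ have weight $k\theta$, and put $F(z)=P(z,\nu)$. This form has degree $k$ and $T$-weight $kp_T$. An element $b\in B^-\cap S$ acts on $\nu_i$ as an element of $GL_{r_i}$ with determinant $\varpi_i(b)^{-c_i}$. Since $F(bz)=P(z,b^{-1}\nu)$, we obtain (4).

Conversely, let $F$ satisfy (4). After replacing $F$ by a power, we may assume that every $kp_i/c_i$ is an integer. For a variable tuple $\nu'$ put

$$\omega(\nu')=\bigotimes_i\big({\textstyle\bigwedge^{r_i}}\nu'_i\big)^{\otimes kp_i/c_i}.$$

Both $\omega(\nu)$ and $F\in\mathbf C[V]_k$ are lowest weight vectors for $S$, of weight $-k\sum p_i\varpi_i$. So there is an $S$-equivariant linear map $\sigma$, with values in the span of $S\cdot F$, such that $\sigma(\omega(\nu))=F$. Then $P(z,\nu')=\sigma(\omega(\nu'))(z)$ has weight $k\theta$, and $P(z,\nu)=F(z)$. This proves the claim.

Finally, choose an integer $M>0$ with $M\theta$ integral. Obtain $V'$ by adjoining a line of weight $-M\theta$, with coordinate $u$. The invariants on $V'$ are the sums $\sum P_ku^k$, where $P_k$ has weight $kM\theta$. Here $P_0$ is constant, since it has degree zero in $z$ and in every $\nu'_i$. So $(z,\nu,1)$ is semistable exactly when $(z,\nu)$ is $\theta$-semistable. Take $\Phi'=(\Psi,\nu,1)$. ∎

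**3.2** *A deterministic general point.*

**3.2.1 Proposition.** *Given $(G,V)$ and a circuit for $\Phi:\mathbf C^s\to V$, one can compute in polynomial time a circuit without variables whose output $v\in V$ is semistable if and only if $\operatorname{im}\Phi$ contains a semistable vector.*

*Proof.* Let $\ell$ be the input length. Call a quantity *exponential* if it is at most $2^{\ell^{O(1)}}$.

We first bound the degrees of the invariants needed, following Derksen [De]. Every orbit closure is the closure of the image of a map given by Laurent polynomials of exponential degree in polynomially many variables. To see this, use $T$ and products of the subgroups $\exp(\tau e_i)$ and $\exp(\tau f_i)$, as in 3.1.1. By Bézout's inequality, the degree of an orbit closure is at most an exponential number $D$.

An affine variety of degree at most $D$ is the common zero set of polynomials of degree at most $D$. So if $0\notin\overline{Gz}$, some polynomial of degree at most $D$ vanishes on $Gz$ but not at $0$. Its average over a maximal compact subgroup is an invariant with the same properties. One of the homogeneous components of positive degree of this invariant is therefore nonzero at $z$.

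The invariants of a given degree at most $D$ are the solutions of the linear equations expressing annihilation by $\operatorname{Lie}G$. This system has exponential size and entries of polynomial bit length. By Cramer's rule its solution space has an integral basis whose coefficients have exponential bit length. The coordinates of $\Phi$ have exponential degree, and their coefficients have a common denominator and numerators of exponential bit length.

Suppose that $\operatorname{im}\Phi$ contains a semistable vector. Then there is a homogeneous invariant $P$ of positive degree such that a multiple of $P\circ\Phi$ is a nonzero integer polynomial of degree less than $2^r$, with coefficients of absolute value less than $2^{2^r}$. Here $r$ is a fixed polynomial in $\ell$.

Now use Kronecker substitution, as in [ABKM]. Setting $x_i=x^{2^{r(i-1)}}$ keeps distinct monomials distinct. By Cauchy's bound, $x=2^{2^r}$ is not a root of the resulting polynomial. So

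$$v=\Phi\big(2^{2^r},2^{2^{2r}},\dots,2^{2^{sr}}\big)$$

is semistable. Its arguments are computed from $2$ by $sr$ squarings. The converse holds because $v\in\operatorname{im}\Phi$. ∎

**3.3** *Evaluating a circuit by taking quotients.* The vector $v$ of Proposition 3.2.1 may have exponentially many digits. We now remove the need to write it down.

**3.3.1 Lemma.** *Let $W$ and $R$ be $G$-modules, and let $X\ne0$ be a vector space. A vector*

$$(w,x,\pi)\in W\oplus X\oplus\operatorname{Hom}(X\otimes X,R)$$

*is semistable for $G\times GL(X)$ if and only if $(w,\pi(x\otimes x))\in W\oplus R$ is semistable for $G$.*

*Proof.* By the first fundamental theorem [We], the $GL(X)$-invariants are generated by complete contractions, together with the coordinates of $w$. Each of the two $X^*$-positions of $\pi$ can be contracted only with $x$. So the invariants are generated by the coordinates of $w$ and of $\pi(x\otimes x)$.

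The map to $W\oplus R$ is surjective and $G$-equivariant, and it sends $0$ to $0$. It therefore identifies the two rings of invariants, and also their ideals of invariants vanishing at the origin. ∎

3.3.2 *Proof of Theorem 0.2.4.* Apply Propositions 3.1.1 and 3.2.1. Write the resulting circuit in the form

$$x_{j+1}=\pi_j(x_j\otimes x_j)\quad(0\le j<k),\qquad v=\pi_k(x_k\otimes x_k).$$

Here $x_j\in X_j$ lists the number $1$, the constants of the circuit and the values of its first $j$ gates. The coordinate $1$ makes copying and addition homogeneous quadratic operations. The vector $x_0$ and the linear maps $\pi_j$ are explicit and have polynomial size.

Apply Lemma 3.3.1 with $R=V'$, and then successively with $R=X_k,\dots,X_1$. We find that $v$ is semistable for $G'$ if and only if $(x_0,\pi_0,\dots,\pi_k)$ is semistable for $G'\times\prod GL(X_j)$. This is an instance of NC. ∎

3.3.3 *Remark.* The theorem remains true if torus weights must be written in unary, while $p$ stays in binary. The only large weight that we introduced is that of the line in 3.1.1.

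Write its weight as $\chi=2\chi'+\varepsilon$, rounding $\chi/2$ toward zero. Add a factor $\mathbf C^*$ to the group, and replace the line by two lines with coordinates $x,\pi$ and weights $(\chi',1)$, $(\varepsilon,-2)$. The invariants of the new factor on these two lines are generated by $\pi x^2$, which has weight $\chi$. Take $x=\pi=1$ and repeat the step on the line of $x$. After polynomially many steps all the new weights are bounded by $2$.

## §4. From null cones to moment polytopes of cubic forms

**4.1** *A face of a moment polytope.* A moment polytope records only spectra, whereas $\theta$-semistability prescribes a weight on each given block. The next construction puts the target on a face where the spectrum determines the blocks.

**4.1.1 Proposition.** *From a rational cubic system $t$ and positive rational weights $\theta_\alpha$, one can compute in polynomial time a cubic form $F\in\operatorname{Sym}^3W$ and a rational vector $p$ such that the following are equivalent:*

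*(i) $t$ is $\theta$-semistable;*

*(ii) $p\in\Delta(F)$ for the group $GL(W)$;*

*(iii) $(p,p,p)\in\Delta(F)$ for the group $GL(W)^3$.*

*Proof.* Rescale $\theta$ so that every $\theta_\alpha<1$. Apply 1.2.3 with all $m_\alpha=1$ to obtain $f\in\operatorname{Sym}^3U$. Number the blocks $B_1,\dots,B_s$ so that $\eta_1\le\dots\le\eta_s$, and put $R=\dim U$.

Let $W$ be the sum, over $1\le b\le s$, of the spaces in the following table. The table also defines two block scalar operators $\Theta$ and $\Lambda$.

| block | $E_b=B_b^*$ | $Q_b=\mathbf C^{2Rb}$ | $B_b$ | $Y_b=\mathbf Cy_b$ |
|---|---|---|---|---|
| $\Theta$ | $1-\eta_b$ | $1$ | $1$ | $Rb+(1-\eta_b)\dim B_b$ |
| $\Lambda$ | $-2(s+b)$ | $-(s+b)$ | $0$ | $2(s+b)$ |

Let $I_b\in B_b\cdot E_b$ be the identity tensor, and let $q_b\in\operatorname{Sym}^2Q_b$ be the sum of the squares of the basis vectors. Put

$$F=f+\sum_by_b(I_b+q_b).$$

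Let $p$ be the ordered spectrum of $\Theta/\operatorname{tr}\Theta$. Three facts follow from the table:

(a) $\Lambda F=0$;

(b) $\operatorname{tr}(\Lambda\Theta)=0$;

(c) $\Theta$ is a nondecreasing function of $\Lambda$.

(i) $\Rightarrow$ (ii). Take $f'$ from Lemma 1.2.4(i). Let the block group $L$ act contragrediently on the $E_b$, so that it fixes every $I_b$. Rescaling $E_b$ and $Q_b$ then shows that the orbit closure of $F$ contains

$$F'=f'+\sum_by_b(\alpha_bI_b+\beta_bq_b)$$

for all positive $\alpha_b,\beta_b$. Choose them so that $|\alpha_by_bI_b|^2=(1-\eta_b)\dim B_b$ and $|\beta_by_bq_b|^2=Rb$.

Formula (5) applies to $F'$. The term $\alpha_by_bI_b$ contributes $1-\eta_b$ on $B_b$ and on $E_b$, and $(1-\eta_b)\dim B_b$ on $Y_b$. The term $\beta_by_bq_b$ contributes $1$ on $Q_b$ and $Rb$ on $Y_b$. Hence $\mu(F')=\Theta$.

(ii) $\Rightarrow$ (iii). The three components of the moment map of a symmetric tensor are equal, and they are proportional to its moment map as a cubic form.

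(iii) $\Rightarrow$ (i). The $GL(W)^3$-orbit closure of $F$ contains a tensor $F'$ whose three moment map components $\mu_1,\mu_2,\mu_3$ all have the spectrum of $\Theta$.

Let $W_{\ge a}$ be the sum of the eigenspaces of $\Lambda$ with eigenvalue at least $a$. Let $P$ be the parabolic subgroup preserving all the $W_{\ge a}$, and let $H$ be the centralizer of $\Lambda$. The group $GL(W)$ is the product of the compact unitary group and $P$. So after unitary changes of basis we may assume that $F'\in\overline{P^3F}$.

By (a), only nonnegative $\Lambda$-weights then occur in $F'$. Thus

$$\sum_i\operatorname{tr}(\Lambda\mu_i)=\langle\Lambda F',F'\rangle\ge0,$$

with equality only if $F'$ has weight zero.

On the other hand, the trace of the compression of $\mu_i$ to $W_{\ge a}$ is at most the sum of the $\dim W_{\ge a}$ largest eigenvalues of $\mu_i$. Equality holds only if $W_{\ge a}$ is spanned by eigenvectors for those eigenvalues. Summation by parts, together with (c) and (b), gives

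$$\operatorname{tr}(\Lambda\mu_i)\le\operatorname{tr}(\Lambda\Theta)=0.$$

So equality holds throughout, and $F'$ has weight zero. Each $\mu_i$ preserves the eigenspaces of $\Lambda$ and has the same spectrum as $\Theta$ on each of them. Since $\Theta$ is scalar on these eigenspaces, $\mu_i=\Theta$.

Projection to the weight zero subspace maps $P^3F$ onto $H^3F$. Hence $F'\in\overline{H^3F}$. By (1), $F$ is $(\Theta,\Theta,\Theta)$-semistable for $H^3$.

Restrict a semi-invariant that does not vanish at $F$ to the tensors $\tilde f+\sum y_b(I_b+q_b)$, with $\tilde f\in\operatorname{Sym}^3U$ variable. Let $L$ act diagonally, and contragrediently on the $E_b$ as before. The weight of the restriction on $GL(B_b)$ is a fixed positive multiple of $1-(1-\eta_b)=\eta_b$. So $f$ is $\eta$-semistable for $L$, and Lemma 1.2.4(ii) gives (i). ∎

Propositions 2.2.2 and 4.1.1 show that *$d$-semistability of a tuple of vectors in irreducible modules, with $d$ in binary, is decided by one call to either oracle of Theorem 0.2.5.*

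**4.2** *Variation of the multidegree.*

4.2.1 Let $v\in V$ be an instance of NC for $G=S\times T$. Decompose $V$ over $\mathbf Q$ into irreducible modules $V_j$, on which $T$ acts by characters $\chi_j$. This takes polynomial time: choose a weight basis of the common kernel of the $e_i$, and generate submodules by the $f_i$.

Discard the zero components of $v$, and call the others $v_1,\dots,v_J$. We may assume that $J\ge1$. Every invariant is a sum of multihomogeneous invariants. So $v$ is semistable if and only if $(v_j)$ is $d$-semistable for $S$ for some rational $d\ge0$ satisfying

$$\sum_jd_j=1,\qquad\sum_jd_j\chi_j=0.\tag{8}$$

It remains to search for $d$. To obtain a convex body with a known interior point, we enlarge the tuple.

In each simple ideal choose a rational basis that is orthogonal for the Killing form, and let $(u_k)$ be the union of these bases. A vector with only positive $\lambda$-weights is isotropic, so $m(u_k,\lambda)\le0$ for all $k$. The $u_k$ span $\mathfrak s$, and a nontrivial $\lambda$ has a negative weight on $\mathfrak s$. Hence

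$$\sum_km(u_k,\lambda)\le-1\qquad\text{for every nontrivial }\lambda.\tag{9}$$

Let $\Omega\subset\mathbf R_{\ge0}^J\times\mathbf R_{\ge0}$ be the set of $(d,\tau)$ such that

$$\sum_jd_j\,m(v_j,\lambda)+\tau\sum_km(u_k,\lambda)\le0\qquad\text{for all }\lambda.\tag{10}$$

By (3) and the conclusion of 4.1, the oracle decides whether a rational point lies in $\Omega$.

The convexity of the numerical function in the linearization, and the finiteness of the resulting chamber structure, go back to [DH] and [Th]. We need an effective form.

**4.2.2 Lemma.** *The cone $\Omega$ is cut out of the orthant by finitely many of the inequalities (10), whose integer coefficients are bounded in absolute value by a computable number $M$ of polynomial bit length.*

*Proof.* Every one-parameter subgroup is $g\lambda g^{-1}$ with $\lambda$ in a fixed maximal torus of $S$, and $m(x,g\lambda g^{-1})=m(g^{-1}x,\lambda)$.

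Cut the space of cocharacters of this torus by the hyperplanes $\omega=\omega'$, where $\omega\ne\omega'$ are weights of $V\oplus\mathfrak s$. The resulting cones are pointed, since the root hyperplanes are among the cuts. On each cone, every function $m(g^{-1}x,\cdot)$ occurring in (10) is linear. So it suffices to take for $\lambda$ an integral generator of each ray.

In the basis of fundamental weights, the coordinates of all these weights are at most $\dim V+\dim\mathfrak s$ in absolute value. By Cramer's rule the rays have integral generators of polynomial bit length. This bounds the coefficients in (10), and so only finitely many distinct inequalities occur. ∎

4.2.3 We use two consequences of the ellipsoid method [GLS, Theorem 4.3.2 and §§6.3–6.4]. Both concern polytopes defined by inequalities whose bit length has a given bound.

- For a full-dimensional polytope with a given ball inside it, a membership oracle yields an exact separation oracle in deterministic polynomial time.
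- For a polytope of any dimension, an exact separation oracle decides nonemptiness in deterministic polynomial time.

4.2.4 *Proof of Theorem 0.2.5.* Let

$$\Pi=\Omega\cap\big([0,1]^J\times[0,MJ+1]\big).$$

By Lemma 4.2.2 and (9), this polytope contains the unit cube $[0,1]^J\times[MJ,MJ+1]$. We have a membership oracle for $\Pi$, and hence a separation oracle by 4.2.3.

This also gives a separation oracle for the intersection of $\Pi$ with the affine subspace defined by $\tau=0$ and (8). So we can decide in polynomial time whether this intersection is empty. It is a rational polytope, and it is therefore nonempty exactly when it has a rational point. By (3) and 4.2.1, this happens exactly when $v$ is semistable. ∎
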